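\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\udot{{}^{\textstyle .}}
\newcommand{\E}{{}^2\mathrm{E}_6(2)}
\newcommand{\F}{\mathrm{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ov}{\overline}

\begin{document}

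\title[Identifying $\F_2$ and $\M(23)$]{A short proof of the $3$-local identification of the sporadic simple groups $\F_2$ and $\M(23)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter and more elementary proof of the theorems of Parker and Stroth which recognize $\M(23)$ and $\F_2$ from a $3$-centralizer.
\end{abstract}

\maketitle

\section{Introduction}

The Baby Monster $\F_2$ and the Fischer group $\M(23)$ can both be specified by centralizers of involutions. By Segev \cite{Segev}, $\F_2$ is the only finite group which has an involution centralizer $(2\udot\E){:}2$ and an involution centralizer $C$ with $F^*(C)\cong 2^{1+22}_+$ and $C/F^*(C)\cong\Co_2$. By Aschbacher \cite[Theorem 32.1]{Asch}, $\M(23)$ is the only finite group with an involution whose centralizer is a perfect double cover of $\M(22)$ and contains a second conjugate of that involution.

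Parker and Stroth \cite{PS} showed that these groups can also be recognized from the centralizer of an element of order $3$.

\begin{definition}
Let $X$ be a group such that $Q=F^*(X)\cong 3^{1+8}_+$, $Z(X)=Z(Q)$ and $F^*(X/Q)\cong 2^{1+6}_-$. We call $X$ similar to a $3$-centralizer in a group
\begin{enumerate}
\item of type $\M(23)$ if $X/O_{3,2}(X)$ is isomorphic to the centralizer in $\Omega_6^-(2)$ of a $3$-central element; and
\item of type $\F_2$ if $X/O_{3,2}(X)\cong\Omega_6^-(2)$.
\end{enumerate}
\end{definition}

A subgroup $A$ of $Y\le G$ is \emph{weakly closed} in $Y$ with respect to $G$ if $Y$ contains no other $G$-conjugate of $A$. The two main theorems of \cite{PS} can now be stated.

\begin{theorem}\label{Main1}
Let $G$ be a finite group with a subgroup $H$ similar to a $3$-centralizer in a group of type $\M(23)$, and put $Z=Z(F^*(H))$. Assume that $C_G(Z)=H$ and that, with respect to $G$, $Z$ is not weakly closed in a Sylow $3$-subgroup of $H$. Then $G\cong\M(23)$.
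\end{theorem}

\begin{theorem}\label{Main2}
Let $G$ be a finite group with a subgroup $H$ similar to a $3$-centralizer in a group of type $\F_2$, and put $Z=Z(F^*(H))$. Assume that $C_G(Z)=H$ and that, with respect to $G$, $Z$ is not weakly closed in a Sylow $3$-subgroup of $H$. Then $G\cong\F_2$.
\end{theorem}

This article gives a simpler proof of both theorems. The overall plan is that of Parker and Stroth: the centralizers of involutions $\pi$ and $r$ and of an element $\rho$ of order $3$ are found from the characterizations of the smaller groups $\M(22)$, $\E$ and $\Co_2$ in \cite{PSS,PR}. Like them, we quote these characterizations and the two theorems of the first paragraph. No result of \cite{PS} is assumed. Nor do we use Stroth's characterization of $\F_2$ by a single involution centralizer \cite{Stroth}, or Gautam's computer-assisted determination of the corefree fusion systems on a Sylow $3$-subgroup of these groups \cite{Gautam}.

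Section 2 lists the results we quote and proves two lemmas. In Section 3 we write the tensor product model of $H/O_3(H)$ from \cite{PS} in monomial coordinates, in which the centralizers of $\pi$ and $\rho$ can be read off. Section 4 contains the main simplification. The hardest step of \cite{PS} is its Lemma 5.5, a case analysis in seven claims that follows two conjugates of $\pi$ through two conjugates of $H$. We replace it by Proposition~\ref{weak}, whose proof involves no involutions and ends by finding a zero of a quadratic polynomial. Theorem~\ref{Main1} follows in Section 5.

Sections 6 and 7 produce a subgroup $2^{1+22}_+.\Co_2$ of $C_G(r)$. The signalizer argument there comes from \cite[Section 7]{PS}, but we identify the quotient $\Co_2$ first, and this forces the normal $2$-subgroup to be extraspecial. Section 8 shows that the subgroup is all of $C_G(r)$. As in \cite{PS}, it would otherwise be strongly $3$-embedded. We exclude this with dihedral groups, in the manner familiar from the theory of strongly embedded subgroups \cite{Bender}. As a result we make no appeal to Goldschmidt's classification of strongly closed abelian $2$-subgroups \cite{Gold}, to the classification of quadratic modules \cite{MS} or to cohomology, all of which are invoked in \cite{PS}.

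All groups are finite. Extensions are written as in the Atlas \cite{Atlas}, $X^\#$ is the set of non-identity elements of $X$, and $[x,y]=x^{-1}x^y$. The group $3^{1+2n}_+$ is extraspecial of exponent $3$, and $\Q_8^n$ is a direct product of $n$ quaternion groups.

\section{Quoted results and preliminary lemmas}

The first theorem collects the main results of \cite{PSS} and \cite{PR} in the form we need.

\begin{theorem}\label{known}
Let $X$ be a group, $Z\le X$ have order $3$ and $C=C_X(Z)$.
\begin{enumerate}
\item Assume that $Q=F^*(C)$ is extraspecial of order $3^7$, $Z=Z(Q)=Z(C)$ and $Z$ is not weakly closed in $Q$ with respect to $X$. If $O_2(C/Q)\cong\Q_8^3$, then $X$ is almost simple with socle $\E$. If $O_2(C/Q)$ acts on $Q/Z$ as a subgroup of $\Q_8^3$ of order $2^7$ containing $Z(\Q_8^3)$, then $X\cong\M(22)$ or $\Aut(\M(22))$.
\item Assume that $Z$ is the centre of a Sylow $3$-subgroup of $X$ and is not weakly closed in it with respect to $X$. If $O_3(C)$ and $O_2(C/O_3(C))$ are extraspecial of orders $3^5$ and $2^5$, and $C/O_{3,2}(C)\cong\Alt(5)$, then $X\cong\Co_2$.
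\end{enumerate}
\end{theorem}

To check that $F^*(C)=Q$ and $Z(C)=Z$ for a normal extraspecial subgroup $Q$ of $C$ with centre $Z$, it suffices to see that $C/Q$ acts faithfully and irreducibly on $Q/Z$.

The following facts are in the Atlas \cite{Atlas}, apart from the statements about modules. For these see \cite[Section 2 and Theorem 10.4]{PSS} and \cite[Proposition 5.3.8]{KL}.

\begin{proposition}\label{facts}
\begin{enumerate}
\item Let $X$ be almost simple with socle $\M(22)$ or $\E$ of index $n$. The centralizer in $X$ of a $3$-central element has order $2^7\cdot3^9n$ or $2^9\cdot3^9n$ respectively.
\item The classes of involutions of $\M(22)$ have sizes $3510$, $1216215$ and $36486450$. Only members of the first class, the \emph{transpositions}, have centralizer of order divisible by $3^5$. The group is transitive on the $3510\cdot693/2=1216215$ pairs of commuting transpositions.
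\item Let $t$ be an involution in the socle of $X=\E.2$ such that $3^5$ divides the order of $C=C_X(t)$. Then $O_2(C)\cong2^{1+20}_+$, and $C/O_2(C)\cong\PSU_6(2){:}2$ acts irreducibly on $O_2(C)/\langle t\rangle$.
\item $\Out(\PSU_6(2))\cong\Sym(3)$. The group $X=\PSU_6(2){:}2$ has five classes of involutions, and they act on the irreducible $20$-dimensional $\GF(2)X$-module $V$ as follows.
\[
\begin{array}{c|ccccc}
t&t_1&t_2&t_3&t_4&t_5\\ \hline
|C_X(t)|&2^{16}\cdot3^4\cdot5&2^{15}\cdot3^2&2^{13}\cdot3^2&2^{10}\cdot3^4\cdot35&2^{10}\cdot3^2\cdot5\\
\dim[V,t]&6&8&10&6&10
\end{array}
\]
\item $\Co_2$ has order $2^{18}\cdot3^6\cdot5^3\cdot7\cdot11\cdot23$, two classes of elements of order $3$, one class of elements of order $7$ and no faithful module of dimension less than $22$. Its involution centralizers have shapes
\[2^{1+8}_+.\Sp_6(2),\qquad (2^4\times2^{1+6}_+).\Alt(8),\qquad 2^{10}.\Aut(\Alt(6)).\]
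Every involution fixes one of the $2300$ cosets of a subgroup $\PSU_6(2){:}2$.
\end{enumerate}
\end{proposition}

We add two remarks on $\PSU_6(2)$. First, no proper parabolic subgroup has order divisible by $3^5$. By the Borel--Tits Theorem and the table, the same is true of the $2$-local subgroups of $\PSU_6(2){:}2$. Second, a monomial Sylow $3$-subgroup has order $3^6$, and its centre is generated by the image of $\mathrm{diag}(\omega,\omega,\omega,\omega^2,\omega^2,\omega^2)$, where $\omega$ has order $3$. Permuting the coordinates shows that this centre is not weakly closed in the Sylow subgroup.

The next two lemmas are needed only in Section 8. The first is essentially \cite[Lemma 2.5(iii)]{PS}, for which a crude count turns out to be enough.

\begin{lemma}\label{three}
Let $M$ have an elementary abelian normal subgroup $E$ of order $2^{22}$ with $M/E\cong\Co_2$. Suppose that a subgroup $\PSU_6(2){:}2$ of $M/E$ has a $20$-dimensional composition factor on $E$. Then $3$ divides $|C_M(v)|$ for every involution $v\in M\setminus E$.
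\end{lemma}

\begin{proof}
Assume that $C_M(v)$ is a $3'$-group. Put $s=vE$, $C=C_{M/E}(s)$ and $k=\dim[E,s]$. The involutions in $vE$ form $|C_E(s):[E,s]|=2^{22-2k}$ classes under $E$. These are permuted by $C$, and the class of $v$ has stabilizer $C_M(v)E/E$. So $C$ has a $3'$-subgroup of index at most $2^{22-2k}$. As $9$ divides $|C|$, we have $k\le9$.

By Proposition~\ref{facts}(iv) and (v), we may take $s$ to be $t_1$, $t_2$ or $t_4$. For $t_1$ and $t_4$, $3^5$ does not divide $|C|$ but $3^4$ does, so $C/O_2(C)\cong\Sp_6(2)$. For $t_2$, $C$ is not $2^{10}.\Aut(\Alt(6))$, since that group has no subgroup of index $5$. Therefore $C/O_2(C)$ has a $3'$-subgroup $X$ such that either
\[
\begin{array}{llll}
C/O_2(C)\cong\Sp_6(2), & |X|=2^9\cdot35/m, & 81m\le2^{10},&\text{or}\\
C/O_2(C)\cong\SL_4(2), & |X|=2^6\cdot35/m, & 9m\le2^{6},&
\end{array}
\]
for some integer $m$. If $m$ is odd, then $X$ is a parabolic $3'$-subgroup, hence a Sylow $2$-subgroup, and $m=35$ is too large. So $m\in\{2,4,8,10\}$, and $|X|$ is $2^a\cdot35$ or $2^8\cdot7$. A Sylow $7$-normalizer in $C/O_2(C)$ has order $42$ or $21$. Thus $X$ has $2^b\cdot5$, $2^7$ or $2^8$ Sylow $7$-subgroups, and none of these numbers is $1$ modulo $7$.
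\end{proof}

\begin{lemma}\label{dihedral}
Let $E$ be a non-cyclic elementary abelian $2$-subgroup of a group $X$. Suppose that $E$ is a minimal normal subgroup of $M=N_X(E)\neq X$, and that $t\in E^\#$ satisfies
\begin{enumerate}
\item[(a)] if $g\in X$ and $t^g\in M$, then $g\in M$; and
\item[(b)] every involution of $M$ commutes with an $M$-conjugate of $t$.
\end{enumerate}
Then, for some $g\in X\setminus M$, the subgroup $E_0=E\cap E^g$ has index at least $4$ in $E$, and $C_{M\cap M^g}(E_0)$ is transitive on $(E/E_0)^\#$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of conjugates of $E$. By (a), the only member of $\Omega$ fixed by $t$ is $E$. So $|\Omega|$ is odd and every $2$-subgroup containing $t$ lies in $M$.

We first show that \emph{if $u\in E^\#$ fixes $E^x\in\Omega$, then $u\in E^x$}. By (b) we can choose $x$ so that $u$ commutes with $t^x$. By Sylow's Theorem $\langle E,t^{xc}\rangle$ is a $2$-group for some $c\in C_X(u)$. Then $t^{xc}\in M$, so $xc\in M$ and $u\in E^{c^{-1}}=E^x$.

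Choose $g\in X\setminus M$ with $E_0=E\cap E^g$ of maximal order. By (a), $E_0$ contains no $M$-conjugate of $t$. If $|E:E_0|=2$, then $E_0\ge\langle tt^m\mid m\in M\rangle=E$, which is absurd. So $|E:E_0|\ge4$.

The group $C_X(E_0)/E_0$ acts on the members of $\Omega$ which contain $E_0$, and any two of these intersect in exactly $E_0$. By the second paragraph, if $E_1$ is such a member, then an involution of $E_1/E_0$ fixes no member other than $E_1$.

Fix $b\in(E^g/E_0)^\#$ and let $a\in(E/E_0)^\#$. A Sylow $2$-subgroup of the dihedral group $\langle a,b\rangle$ which contains $a$ is generated by $a$ and a conjugate $b'$ of $b$. Since $a$ has just one fixed point, this subgroup fixes $E$. Hence $b'\in E/E_0$, and the whole Sylow subgroup lies in $E/E_0$. A central involution of $\langle a,b\rangle$ would therefore lie in $E/E_0$ and, by symmetry, in $E^g/E_0$. So $ab$ has odd order, and some involution $c_a\in\langle a,b\rangle$ interchanges $a$ and $b$. It also interchanges their fixed points $E$ and $E^g$. For $a,a'\in(E/E_0)^\#$, the product $c_ac_{a'}$ fixes $E$ and $E^g$ and sends $a$ to $a'$.
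\end{proof}

\section{The normalizer of $2^{1+6}_-$ in $\Sp_8(3)$}

Let $U$ be the natural symplectic module for $\SL_2(3)$, and write $\Q_8=O_2(\SL_2(3))$. Choose $d\in\SL_2(3)$ of order $3$, a non-zero vector $e\in C_U(d)$ and $i\in\Q_8$ of order $4$. The determinant is a quadratic form on $\End(U)$, with orthonormal basis
\[u_1=1,\quad u_2=i,\quad u_3=i^d,\quad u_4=i^{d^2}.\]
Thus $V=U\otimes\End(U)$ is a symplectic space of dimension $8$. A triple $(a,b,c)\in\SL_2(3)^3$ acts on $V$ by $w\otimes x\mapsto wa\otimes b^{-1}xc$, and this makes $V$ the tensor product of three natural modules. Let $R\cong2^{1+6}_-$ be the image of $\Q_8^3$, let $D$ be the image of $\langle d\rangle\times\langle d\rangle\times\langle d\rangle$, and set $L=N_{\Sp(V)}(R)$. By \cite[Proposition 4.6.9]{KL},
\[L/R\cong\Omega_6^-(2)\cong\SU_4(2).\]
The image $\delta$ of $(d,d,d)$ has no non-trivial fixed points on $R/Z(R)$. So $C_{L/R}(\delta)\cong\GU_3(2)$ has order $2^3\cdot3^4$, and $\delta R$ is $3$-central. Denote the preimage of this centralizer by $P$.

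The space $V$ is the perpendicular sum of the four copies $V_k=U\otimes u_k$ of $U$, and the stabilizer of this decomposition is $\SL_2(3)\wr\Sym(4)$. We write elements of its base group as quadruples and put $\hat a=(a,a,a,a)$. Then $\delta$ is the product of $\hat d$ and the $3$-cycle $(2\,3\,4)$. Let $\pi_k$ negate $V_k$ and centralize the other summands, let $\Sigma=\langle\pi_1,\dots,\pi_4\rangle$, and let $\Sigma_0$ consist of the products of an even number of the $\pi_k$. We set
\[\pi=\pi_1\qquad\text{and}\qquad r=\pi_1\pi_2.\]

Left or right multiplication by an element of order $4$ in $\Q_8$ squares to $-1$. It therefore acts on $u_1,\dots,u_4$ as a double transposition with two changes of sign. Comparing orders gives
\[R=\hat\Q_8\,\Sigma_0\,O_2(\Sym(4)).\]
Finally, define a group of order $2^{10}$ by
\[B=\{(q_1,q_2,q_3,q_4)\in\Q_8^4\mid q_1q_2q_3q_4=\pm1\}.\]

\begin{lemma}\label{module}
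The following hold.
\begin{enumerate}
\item A Sylow $3$-subgroup of $L$ has order $3^4$ and rank $3$, and has just one elementary abelian subgroup of order $27$.
\item An element of order $3$ in $L$ has Jordan blocks on $V$ of sizes $(2,2,2,2)$, $(3,3,1,1)$ or $(3,3,2)$.
\item $C_V(D)$ has dimension $1$ and is centralized by $\pi$.
\item If $A\le L$ is an elementary abelian $3$-group and $|A|\ge9$, then $|A||C_V(A)|\le3^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Sylow $3$-subgroups of $\SU_4(2)$ are isomorphic to $3\wr3$, which gives (i). Commuting elements of order $3$ in $\SU_4(2)$ are diagonal in a common orthonormal basis, so every elementary abelian $3$-subgroup of $L$ is conjugate into $D$. Jordan blocks in characteristic $3$ satisfy $J_2\otimes J_2=J_3\oplus J_1$ and $J_3\otimes J_2=J_3\oplus J_3$, whence (ii).

The space $C_V(D)$ is a tensor product of three $1$-spaces and is spanned by $e\otimes(d-1)$. As $d-1$ has trace $0$, it lies in $\langle u_2,u_3,u_4\rangle$. This proves (iii), and (iv) when $|A|=27$. If $A\le D$ has order $9$, we argue as in \cite[Lemma 4.3]{PS}. We have $D=A\langle x\rangle$ with $x$ in one of the three direct factors. Since $(x-1)^2=0$, it follows that $\dim C_V(A)\le2\dim C_V(D)=2$.
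\end{proof}

\begin{lemma}\label{mono}
$N_L(\Sigma_0)=B(\langle\hat d\rangle\times\Sym(4))$.
\end{lemma}

\begin{proof}
Clearly $\hat d$ and $\Sym(4)$ normalize $R$, $\Sigma_0$ and $B$. Let $b=(q_1,q_2,q_3,q_4)\in B$. Then $b$ centralizes $\Sigma_0$. For $q\in\Q_8$ we have $[b,\hat q]\in\Sigma_0$, because $\prod[q_k,q]=[\prod q_k,q]=1$. The commutator of $b$ with $(1\,2)(3\,4)$ is $(x,x^{-1},y,y^{-1})$, where $x=q_1^{-1}q_2$ and $y=q_3^{-1}q_4=\pm x$, and so it lies in $\hat x\Sigma_0$. The other double transpositions behave in the same way. Hence $B\le L$.

Now $\Sigma_0/Z(R)$ is one of the $45$ totally singular lines of $R/Z(R)$, which are permuted transitively by $L$. So both sides of the equation have order $2^{13}\cdot3^2$.
\end{proof}

\begin{lemma}\label{cents}
The following hold.
\begin{enumerate}
\item $C_L(\pi)=B(\langle\hat d\rangle\times\Sym(\{2,3,4\}))$ has order $2^{11}\cdot3^2$, and $O_2(C_L(\pi))/\langle\pi\rangle=B/\langle\pi\rangle\cong\Q_8^3$.
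\item $|C_P(\pi)|=2^8\cdot3^2$, and $O_2(C_P(\pi))=B\cap P$ has order $2^8$ and contains $\Sigma$.
\item $C_L(\pi)/\langle\pi\rangle$ and $C_P(\pi)/\langle\pi\rangle$ act faithfully and irreducibly on $C_V(\pi)$. Furthermore $\pi\in(B\cap P)'$ and $B=[B,\hat d]$.
\item Let $v=e\otimes u_4$. Then $C_L(v)$ has order $2^8\cdot3^2$ and acts faithfully and irreducibly on $V_1+V_2+V_3$. The group $O_2(C_L(v))=C_B(v)$ has order $2^7$, and its derived group contains $\pi_1$, $\pi_2$ and $\pi_3$.
\item $C_L(r)$ induces an irreducible group $2^{1+4}_-.\Alt(5)$ on $C_V(r)=V_3+V_4$, and the kernel of this action is a $2$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
As $C_L(\pi)$ normalizes $[R,\pi]=\Sigma_0$, part (i) is read off from Lemma~\ref{mono}.

The subgroup $T=\{(1,q,q^d,q^{d^2})\mid q\in\Q_8\}$ of $B$ commutes with $\delta$, as does $\pi$. So $B\cap P$ contains $\Sigma\hat\Q_8T$, which has order $2^8$. On the other hand $|P|=2^{10}\cdot3^4$ and $|\pi^R|=4$ divides $|\pi^P|$. Since $\hat d$ and $(2\,3\,4)$ lie in $D\le P$, (ii) follows from (i).

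In (iii), faithfulness is visible from (i). The action is irreducible because $V_2$, $V_3$ and $V_4$ are inequivalent irreducible $\Sigma\hat\Q_8$-modules which are permuted transitively. Also $\pi\in\hat\Q_8'T'\le(B\cap P)'$. Hence $\Sigma\le B'$, and as $\hat d$ has no non-trivial fixed points on $B/\Sigma$, we get $B=[B,\hat d]$.

We have $C_R(v)=\langle\pi_1\pi_2,\pi_2\pi_3\rangle$, so $C_L(v)$ normalizes $C_R(v)Z(R)=\Sigma_0$. By Lemma~\ref{mono},
\[C_L(v)=C_B(v)(\langle\hat d\rangle\times\Sym(\{1,2,3\})),\]
where $C_B(v)$ is given by $q_4=1$. If $j=i^d$, then $\pi_1=[(i,i,1,1),(j,1,j,1)]$. The rest of (iv) follows as for (iii).

As $r$ is conjugate to $-r$ in $R$, $C_L(r)R/R$ is the stabilizer $2^4{:}\Omega_4^-(2)$ of a singular vector of $R/Z(R)$. The group $C_R(r)\cong2\times2^{1+4}_-$ induces an absolutely irreducible group $R_1\cong2^{1+4}_-$ on $C_V(r)$, and $C_L(r)$ induces $\Omega_4^-(2)\cong\Alt(5)$ on $R_1/Z(R_1)$. An automorphism of $R_1$ which is trivial on $R_1/Z(R_1)$ is inner, so Schur's Lemma yields (v).
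\end{proof}

\section{Conjugates of $Z$}

From now on $G$, $H$ and $Z$ satisfy the hypotheses of Theorem~\ref{Main1} or Theorem~\ref{Main2}, and $Q=O_3(H)$. Then $H/Q$ acts faithfully on the symplectic space $Q/Z$. The group $2^{1+6}_-$ has only one faithful irreducible $\GF(3)$-module, and this is absolutely irreducible of dimension $8$. So we may identify $Q/Z$ with $V$, $O_2(H/Q)$ with $R$, and $H/Q$ with a subgroup of $L$. In type $\F_2$ we have $H/Q=L$. In type $\M(23)$ the image of $H$ in $L/R$ has order $2^3\cdot3^4$ and has a central element of order $3$, so we may assume that $H/Q=P$.

Let $F$ be the centralizer in $H$ of an involution which maps onto $Z(R)$. Then $H=QF$ by the Frattini Argument, and $Q\cap F=Z$. Every $2$-subgroup of $H/Q$ is the image of a unique $2$-subgroup of $F$, to which we give the same name. In this way $\pi$ and $r$ become elements of $H$. For an involution $t\in F$, coprime action gives
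\[C_Q(t)/Z=C_V(t)\qquad\text{and}\qquad C_H(t)/C_Q(t)\cong C_{H/Q}(t).\]

If $Y$ is a conjugate of $Z$, we write $Q_Y=O_3(C_G(Y))$. Lemma~\ref{module} applies equally to the action of $C_G(Y)/Q_Y$ on $Q_Y/Y$.

\begin{proposition}\label{weak}
$Z$ is not weakly closed in $Q$ with respect to $G$.
\end{proposition}

\begin{proof}
Assume that it is. By hypothesis $H$ contains a conjugate $Y=\langle y\rangle\neq Z$ of $Z$. Then $Y\cap Q=1=Z\cap Q_Y$, and the situation is symmetric in $Y$ and $Z$. Put
\[X=C_Q(Y),\qquad X^*=C_{Q_Y}(Z),\qquad A=Q\cap Q_Y=X\cap X^*,\]
and let $C$ be the preimage of $C_V(y)$ in $Q$. The subgroup $[Q,Y]$ contains $Z$, and it centralizes $C$ because $[V,y]=C_V(y)^\perp$. The map $c\mapsto[c,y]$ is a homomorphism from $C$ to $Z$ with kernel $X$, so $|C:X|\le3$. By Lemma~\ref{module}(ii) and symmetry, $X$ and $X^*$ have order at least $3^3$.

\medskip
\noindent(1) \emph{If $u\in Q$ and $[u,y]\in A$, then $[u,y]=1$. If $X\neq C$, then $[Q,Y]\cap A=1$.}
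\smallskip

If $[u,y]=(y^{-1})^uy$ lies in $Q_Y$, then $Y^u\le Q_Y$. So $Y^u=Y$ by weak closure, and $[u,y]\in Y\cap Q=1$. Modulo $Z$, every element of $[Q,Y]$ has the form $[u,y]$. Also $[cu,y]=[c,y][u,y]$ for $c\in C$. So if $X\ne C$, every element of $[Q,Y]$ has this form exactly, and the second statement follows from the first.

\medskip
\noindent(2) \emph{Let $T\le X$ be elementary abelian and $X^*$-invariant, with $T\cap A=1$ and $|T|\ge9$. Then $|T||X^*|\le3^5$.}
\smallskip

We have $[T,X^*]\le T\cap Q_Y=1$. So $T$ embeds in $C_G(Y)/Q_Y$ and centralizes $X^*/Y$. Now apply Lemma~\ref{module}(iv).

\medskip
\noindent(3) \emph{$X$ and $X^*$ have order at least $3^4$.}
\smallskip

Suppose that $|X|=3^3$. Then $y$ has Jordan blocks $(3,3,2)$ and $X<C\le[Q,Y]$. Hence $X$ is abelian, and $X\cap A=1$ by (1). This contradicts (2) with $T=X$. The claim for $X^*$ follows by symmetry.

\medskip
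\noindent(4) \emph{$y$ has Jordan blocks $(2,2,2,2)$.}
\smallskip

Since $(y-1)^3=0$ on $V$, the map $u\mapsto[u,y]$ sends $[Q,Y]$ into its central subgroup $C\cap[Q,Y]$. It is therefore a homomorphism on $[Q,Y]$. Its image $T$ is elementary abelian and $X^*$-invariant, and $T\cap A=1$ by (1).

The group $T$ is generated by the elements $t=[u,y]$ with $u=[w,y]$ and $w\in Q$. For these,
\[1=[w,y^3]=u\,u^y\,u^{y^2}=u\cdot ut\cdot utt^y=t^{-1}t^y,\]
as $t$ commutes with $u$ and $Q$ has exponent $3$. Thus $T\le X$. Now (2) and (3) give $|T|\le3$. So $\dim[V,y,y]\le1$, and (4) follows from Lemma~\ref{module}(ii).

\medskip
By (4), $C=[Q,Y]$ is elementary abelian of order $3^5$. The group $X/A$ embeds in $C_G(Y)/Q_Y$, which has $3$-rank $3$. So $A\neq1$ by (3), and then $X=C$ by (1). Moreover $C/A$ centralizes $AY/Y\cong A$, and $|C/A||A|=3^5$. Lemma~\ref{module}(iv) forces $|C/A|\le3$, so that $C=Z\times A$.

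Identify $C/A$ with $\GF(3)$, and define $f\colon Q/C\to\GF(3)$ by $f(uC)=[u,y]A$. From the identity $[uw,y]=[u,y][u,y,w][w,y]$ we see that $f(a+b)-f(a)-f(b)$ is bilinear in $a,b\in Q/C$. Hence $f$ is a polynomial of degree at most $2$ in four variables, with no constant term. By the Chevalley--Warning Theorem, such a polynomial has a non-trivial zero. So there is $u\in Q\setminus C$ with $1\neq[u,y]\in A$, contrary to (1).
\end{proof}

Fix $\rho\in Q$ with $\rho Z=e\otimes u_4$. The first part of the next lemma, with its proof, is essentially \cite[Lemma 5.4]{PS}. The same configuration also deals with $\rho$.

\begin{lemma}\label{fuse}
The following hold.
\begin{enumerate}
\item $Z$ is not weakly closed in $C_Q(\pi)$ with respect to $C_G(\pi)$.
\item $\langle\rho\rangle$ is not conjugate to $Z$ in $G$.
\item $Z\langle\rho\rangle/\langle\rho\rangle$ is not weakly closed in $C_Q(\rho)/\langle\rho\rangle$ with respect to $C_G(\rho)/\langle\rho\rangle$.
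\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\neq Z$ be any conjugate of $Z$ in $Q$; one exists by Proposition~\ref{weak}. Then $C_Q(Y)$ contains an extraspecial group of order $3^7$ with centre $Z$. This cannot embed in $C_G(Y)/Q_Y$, so $Z\le Q_Y$. The group $A=Q\cap Q_Y$ has $A'\le Z\cap Y=1$, and so $|A|\le3^5$. Now $C_{Q_Y}(Z)$ has order $3^8$ and derived group $Y\le Q$, so its image in $H/Q$ is elementary abelian of order $3^8/|A|$. By Lemma~\ref{module}(i), $|A|=3^5$ and, after conjugating $Y$ in $H$, this image is $D$. Thus $YZ/Z=C_V(D)$. Since $27$ does not divide $|C_L(\rho Z)|$, this proves (ii).

By Lemma~\ref{module}(iii), $\pi$ centralizes $YZ$. So $C_{Q_Y}(\pi)$ is extraspecial with centre $Y$ and contains $Z$. It therefore conjugates $Z$ to another subgroup of $YZ\le C_Q(\pi)$, which gives (i).

The subspace $A/Z$ is $\pi$-invariant and totally isotropic of dimension $4$. It does not lie in the non-degenerate $6$-space $C_V(\pi)$, and hence it contains a non-zero vector $aZ$ of $V_1$. As $a\in Q_Y\setminus YZ$, the group $C_{Q_Y}(a)$ does not centralize $Z$. So it conjugates $Z$ to another subgroup of $YZ\le C_Q(a)$, and this subgroup is not contained in $Z\langle a\rangle$. Thus (iii) holds for $a$ in place of $\rho$. Finally, $a$ and $\rho$ are conjugate in $QR$, since $R$ is transitive on the non-zero vectors of $V_1\cup\dots\cup V_4$.
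\end{proof}

\section{The centralizer of $\pi$ and the identification of $\M(23)$}

Put $K=C_G(\pi)$.

\begin{theorem}\label{K}
If $H$ has type $\M(23)$, then $K$ is a perfect double cover of $\M(22)$. If $H$ has type $\F_2$, then $K\cong(2\udot\E){:}2$ and $B\le K'$.
\end{theorem}

\begin{proof}
The centralizer of the image of $Z$ in $K/\langle\pi\rangle$ is $C_H(\pi)/\langle\pi\rangle$. This is an extension of $C_Q(\pi)\cong3^{1+6}_+$ by $C_{H/Q}(\pi)/\langle\pi\rangle$. By Lemmas~\ref{cents}(i)--(iii) and \ref{fuse}(i), Theorem~\ref{known}(i) applies to $K/\langle\pi\rangle$. The centralizer has order $2^7\cdot3^9$ in type $\M(23)$ and $2^{10}\cdot3^9$ in type $\F_2$. So Proposition~\ref{facts}(i) gives $K/\langle\pi\rangle\cong\M(22)$ or $\E.2$ respectively. In the first case $K$ is perfect, because $\pi\in(B\cap P)'$.

In the second case, let $K_0$ be the preimage of $\E$ in $K$. Then $B=[B,\hat d]\le K'\le K_0$ and $\pi\in B'$, so $K_0\cong2\udot\E$. By Proposition~\ref{facts}(i), $C_H(\pi)\not\le K_0$. But $C_H(\pi)$ is generated by its $3$-elements, $B$ and the involution $(3\,4)$. Hence this involution lies outside $K_0$, and $K$ splits over $K_0$.
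\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
The involution $\pi_2\in K$ is conjugate to $\pi$ under $R$. So Theorem~\ref{K} and Aschbacher's theorem, quoted in the introduction, give $G\cong\M(23)$.
\end{proof}

\section{The centralizer of $\rho$}

For the rest of the article $H$ has type $\F_2$. We define
\[G_r=C_G(r),\qquad W=C_Q(r)\cong3^{1+4}_+,\qquad M_0=N_G(\langle\pi_1,\pi_2\rangle).\]
Note that $\rho\in W$ and that $W$ centralizes $\pi_1$ and $\pi_2$.

\begin{lemma}\label{rho}
$C_{G_r}(\rho)\le M_0$.
\end{lemma}

\begin{proof}
The subgroups of order $3$ in $Z\langle\rho\rangle$ other than $Z$ are conjugate in $W$. So, by Lemma~\ref{fuse}(ii), the centralizer of the image of $Z$ in $C_G(\rho)/\langle\rho\rangle$ is $C_H(\rho)/\langle\rho\rangle$. As $Q$ is transitive on the coset $\rho Z$, this group is an extension of $C_Q(\rho)/\langle\rho\rangle\cong3^{1+6}_+$ by $C_L(\rho Z)$. By Lemmas~\ref{cents}(iv) and \ref{fuse}(iii) and Theorem~\ref{known}(i), $C_G(\rho)/\langle\rho\rangle$ is $\M(22)$ or $\Aut(\M(22))$.

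The images of $\pi_1$ and $\pi_2$ lie in the derived group $\M(22)$ by Lemma~\ref{cents}(iv). Each centralizes a subgroup of order $3^5$ in $C_Q(\rho)/\langle\rho\rangle$, so they are commuting transpositions. By Proposition~\ref{facts}(ii), multiplication maps the set of pairs of commuting transpositions onto a class of involutions whose size divides $1216215$. The size must equal $1216215$, so the map is injective. An element of $C_G(\rho)$ which centralizes $r=\pi_1\pi_2$ therefore preserves $\{\pi_1,\pi_2\}$.
\end{proof}

\section{A subgroup $2^{1+22}_+.\Co_2$}

By Lemma~\ref{cents}(v) and coprime action, the kernel of the action of $C_H(r)$ on $W/Z$ is $W\times O_2(C_H(r))$, and
\begin{equation}\tag{$*$}
C_H(r)/O_2(C_H(r))\ \text{ has shape }\ 3^{1+4}_+.2^{1+4}_-.\Alt(5),
\end{equation}
with $2^{1+4}_-.\Alt(5)$ faithful and irreducible on $W/Z$. A Sylow $3$-subgroup of $C_H(r)$ thus has order $3^6$ and centre $Z$, and consequently is a Sylow $3$-subgroup of $G_r$. In particular, $r$ is not conjugate to $\pi$ in $G$.

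Set $E=O_2(M_0)$ and $M=N_{G_r}(E)$.

\begin{lemma}\label{M0}
We have $M_0\le M$, $|E|=2^{23}$, $M_0/E\cong\PSU_6(2){:}2$ and $C_E(\pi)/\langle\pi\rangle\cong2^{1+20}_+$. Moreover $M_0$ has a chief factor of order $2^{20}$ in $E/\langle r\rangle$.
\end{lemma}

\begin{proof}
The transposition $(1\,2)$ interchanges $\pi_1$ and $\pi_2$, and neither is conjugate to $r$. So $M_0$ centralizes $r$ and $|M_0:M_0\cap K|=2$. Now $(M_0\cap K)/\langle\pi\rangle$ is the centralizer of $r\langle\pi\rangle$ in $K/\langle\pi\rangle$. Since $r\in B\le K'$ and $W\le M_0\cap K$, this centralizer is described by Proposition~\ref{facts}(iii).

Let $J=O_2(M_0\cap K)$, which has order $2^{22}$. Then $M_0/J$ contains $\PSU_6(2){:}2$ with index $2$. As $4$ does not divide $|\Out(\PSU_6(2))|$, the centralizer of $\PSU_6(2)$ in $M_0/J$ has order $2$, and it equals $E/J$. We have $J=C_E(\pi)$, and all the assertions follow.
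\end{proof}

\begin{lemma}\label{signal}
Every $W$-invariant $2$-subgroup of $G_r$ lies in $E$. In particular, $C_H(r)\le M$ and $C_E(Z)=O_2(C_H(r))$.
\end{lemma}

\begin{proof}
Let $I$ be such a subgroup. Since $C_I(Z)\le C_H(r)$ normalizes $W$, we have $[C_I(Z),W]\le I\cap W=1$. So $C_I(Z)\le C_I(\rho)$. By coprime action of $Z\langle\rho\rangle$, the group $I$ is then generated by $W$-conjugates of $C_I(\rho)$. Hence $I\le M_0$ by Lemma~\ref{rho}. No $2$-local subgroup of $M_0/E$ has order divisible by $|W|=3^5$, and so $I\le E$.

It follows that $C_H(r)\le N_{G_r}(W)$ normalizes $E$ and that $O_2(C_H(r))\le E$. Conversely, $C_E(Z)$ is a normal $2$-subgroup of $C_H(r)$.
\end{proof}

\begin{proposition}\label{M}
We have $M/E\cong\Co_2$ and $F^*(M)=E\cong2^{1+22}_+$, and $M$ acts irreducibly on $E/\langle r\rangle$.
\end{proposition}

\begin{proof}
The image of $Z$ is the centre of a Sylow $3$-subgroup of $M/E$. By Lemma~\ref{signal}, its centralizer in $M/E$ is the group in $(*)$. The subgroup $M_0/E\cong\PSU_6(2){:}2$ contains a Sylow $3$-subgroup of $M/E$, and we saw in Section 2 that the centre of this Sylow subgroup is not weakly closed in it. So $M/E\cong\Co_2$ by Theorem~\ref{known}(ii).

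By Lemma~\ref{M0}, some $M$-chief factor of $E/\langle r\rangle$ has dimension at least $20$. It is a faithful module for $\Co_2$, so has dimension at least $22$ and is the whole of $E/\langle r\rangle$. As $E$ is non-abelian, it is extraspecial with centre $\langle r\rangle$, and $F^*(M)=E$. Finally, $E$ has the same type as $C_E(\pi)/\langle\pi\rangle$.
\end{proof}

\section{The centralizer of $r$ and the identification of $\F_2$}

\begin{lemma}\label{embed}
If $g\in G_r\setminus M$, then $M\cap M^g$ is a $3'$-group.
\end{lemma}

\begin{proof}
Like $\Co_2$, the group $M$ has two classes of elements of order $3$. By Lemma~\ref{fuse}(ii), they are represented by $z\in Z^\#$ and $\rho$, and they do not fuse in $G$. By Lemmas~\ref{rho} and \ref{signal}, $C_{G_r}(x)\le M$ for every $x\in M$ of order $3$. If also $x^g\in M$, then $x^{gm}=x$ for some $m\in M$, and so $g\in M$.
\end{proof}

\begin{theorem}\label{Cr}
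$C_G(r)=M$.
\end{theorem}

\begin{proof}
Assume that $M\neq G_r$, and use bars for images in $G_r/\langle r\rangle$. The centralizer of $\ov\pi$ in $\ov{G_r}$ is $\ov{M_0}\le\ov M$. We check conditions (a) and (b) of Lemma~\ref{dihedral} for $\ov E$ and $t=\ov\pi$. Condition (b) holds because, by Proposition~\ref{facts}(v), each involution of $\ov M$ is $\ov M$-conjugate into $\ov{M_0}$.

Suppose that $g\in G_r$ and $v=\ov\pi^g\in\ov M$. Then $C_{\ov M}(v)\le\ov M\cap\ov M^g$. If $v\notin\ov E$, then $g\notin M$, and Lemmas~\ref{three} and \ref{embed} contradict each other. So every conjugate of $\ov\pi$ in $\ov M$ lies in $\ov E$. In particular, $\ov E\le C_{\ov M}(v)\le\ov M^g$. But $\ov E$ is generated by conjugates of $\ov\pi$, and those in $\ov M^g$ lie in $\ov E^g$. Hence $\ov E=\ov E^g$ and $g\in M$. This is (a).

Let $E_0$ be the subgroup of $\ov E$ provided by Lemma~\ref{dihedral}, and let $2^n\ge4$ be its index. By Lemma~\ref{embed}, $2^n-1$ divides $5^3\cdot7\cdot11\cdot23$. As $3$ does not divide $2^n-1$, $n$ is odd, and then $5$ and $11$ do not divide it either. So $2^n-1$ divides $161$, which gives $n=3$. Therefore an element $x\in\ov M$ of order $7$ centralizes $E_0$, and $|[\ov E,x]|=8$. The image of $x$ in $\Co_2$ is inverted by some element, and this element acts on $[\ov E,x]$. However, no element of order $7$ in $\GL_3(2)$ is conjugate to its inverse. This contradiction proves the theorem.
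\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Theorem~\ref{K} gives $C_G(\pi)\cong(2\udot\E){:}2$. By Proposition~\ref{M} and Theorem~\ref{Cr}, $F^*(C_G(r))\cong2^{1+22}_+$ with quotient $\Co_2$. Segev's theorem, quoted in the introduction, now yields $G\cong\F_2$.
\end{proof}

\end{document}
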